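\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[top=30mm, left=25mm, right=25mm, bottom=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{\Large\textbf{A SHORT PROOF OF A LOWER BOUND FOR THE DIAGONAL POSET RAMSEY NUMBERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diagonal poset Ramsey number $R(Q_n,Q_n)$ is the least $N$ for which every blue/red colouring of the hypercube $Q_N$ produces a monochromatic induced copy of $Q_n$.

Ivan and Wessels proved that $R(Q_n,Q_n)>2.7n+k$ for a constant $k$, by numerically optimising a colouring with 602 layers. Gajdzica, Hodor and Micek have since obtained a lower bound of order $(n/\log n)^{3/2}$, using transversals of many random set systems.

How little is needed to reach $2.7n$? We give a proof of about a page. It cuts the hypercube into bands of eleven levels, and uses one random family of sets and two elementary estimates. A small variation also recovers the fact that $R(Q_n,Q_n)$ is superlinear.
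\end{abstract}

\section{Introduction}

Let $Q_n$ be the \textit{hypercube}, that is, the poset of subsets of $[n]=\{1,\dots,n\}$ under inclusion. The \textit{diagonal poset Ramsey number} $R(Q_n,Q_n)$ is the least $N$ such that, however the elements of $Q_N$ are coloured blue and red, some induced copy of $Q_n$ is monochromatic. Its study began with Axenovich and Walzer \cite{AW}, who proved that
$$2n\leq R(Q_n,Q_n)\leq n^2+2n.$$
The upper bound has been lowered to $n^2-(1-o(1))n\log_2 n$ by Axenovich and Winter \cite{AWi}.

The lower bound was at first slow to move. Cox and Stolee \cite{CS} reached $2n+1$ for $n\geq13$ with a random colouring. Explicit colourings giving $2n+1$ were then found by Bohman and Peng \cite{BP} and, for large $n$, by Gr\'osz, Methuku and Tompkins \cite{GMT}. Winter \cite{W} was the first to improve the leading constant, to $2.02$, and Ivan and Wessels \cite{IW} raised it to $2.7$. Most recently, Gajdzica, Hodor and Micek \cite{GHM}, with an argument that they credit to ChatGPT, showed that
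$$R(Q_n,Q_n)>2^{-13}\left(\frac{n}{\ln n}\right)^{3/2}$$
for large $n$. The purpose of this note is to give a much simpler proof of the following.

\begin{theorem}[Ivan--Wessels \cite{IW}]\label{thm:main}
For some constant $k$ and all $n$, we have $R(Q_n,Q_n)>2.7n+k$.
\end{theorem}

We need only a little terminology. An \textit{embedding} of $Q_n$ into $Q_N$ is a map $\phi$ such that $\phi(S)\subseteq\phi(T)$ exactly when $S\subseteq T$, and an \textit{induced copy} of $Q_n$ is the image of an embedding. A \textit{level} of $Q_N$ consists of all sets of a given size. We write $Y^{(r)}$ for the family of $r$-element subsets of $Y$.

The overall strategy is inherited from earlier work. Winter \cite{W} used random sets, called \textit{pivots}, to make a monochromatic embedding skip levels. Ivan and Wessels \cite{IW} did so in many consecutive bands of levels, following red embeddings upwards and blue ones downwards. We arrange this as Gajdzica, Hodor and Micek \cite{GHM} do: each band is coloured by a monotone test, which can be made to pass by adding a few elements and to fail by deleting a few. The two parts of our Lemma~\ref{lem:pivots} play the role of their properties (p1) and (p2).

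What is new is the test, and the proof that it works. In \cite{IW} the bands have linear width, so exponentially large binomial coefficients have to be balanced in each band, and this is done by computer. In \cite{GHM} each band carries $2N$ set systems, each with a Poisson number of random members, and a set is blue if it is a transversal of one of them. The number of deleted elements then varies from step to step, and a third property, concerning all chains of sets, is needed to control the total. We instead take bands of \emph{constant} width and a single random family of pivots, with the same probability in every band. Each step adds or deletes exactly $4$ elements and crosses a band of $11$ levels, and the theorem comes down to the inequality $11/4>2.7$.

The note is organised as follows. In Section 2 we state the lemma that supplies the pivots and deduce Theorem~\ref{thm:main}. In Section 3 we prove the lemma, which completes the argument. Section 4, which is not needed for Theorem~\ref{thm:main}, shows that a different choice of parameters replaces $2.7$ by any constant. Section 5 comments on what the method does not give.

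\section{A lower bound of $2.7n$}

We begin with a standard observation on embeddings, together with its proof.

\begin{lemma}[Axenovich--Walzer \cite{AW}]\label{lem:embedding}
Every induced copy of $Q_n$ in $Q_N$ is the image of an embedding $\phi$, defined on the subsets of some $X\in[N]^{(n)}$, such that $\phi(S)\cap X=S$ for all $S\subseteq X$.
\end{lemma}
\begin{proof}
Let $\phi:Q_n\to Q_N$ be an embedding onto the copy. For each $i\in[n]$ we may pick $x_i\in\phi(\{i\})\setminus\phi([n]\setminus\{i\})$. As $\phi$ preserves inclusion, $x_i\in\phi(S)$ if and only if $i\in S$. In particular the $x_i$ are distinct, and it remains to rename each element $i$ of the domain as $x_i$.
\end{proof}

Let $n$ be large, and set $N=\lceil 2.7n\rceil$ and $L=\lfloor N/11\rfloor$. Since $4\cdot 2.7/11<0.99$, we have
\begin{equation}\label{eq:room}
n-4L\geq n/100.
\end{equation}
For $0\leq j\leq L$, let \textit{band $j$} consist of the sets $A\subseteq[N]$ with $11j\leq|A|<11(j+1)$. These $L+1$ bands partition $Q_N$. Given a family $\mathcal S\subseteq Q_N$, we call its members of size $11j+4$ the \textit{$j$-pivots}. A set \textit{contains} a pivot if it has that pivot as a subset.

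\begin{lemma}\label{lem:pivots}
For large enough $n$, there is a family $\mathcal S\subseteq Q_N$ such that the following hold for every $j$, every $A$ in band $j$, and every $Y\subseteq[N]$ with $|Y|\geq n/100$.
\begin{enumerate}
\item If $Y\cap A=\emptyset$, then $A\cup D$ contains a $j$-pivot for some $D\in Y^{(4)}$.
\item If $Y\subseteq A$, then $A\setminus D$ contains no $j$-pivot for some $D\in Y^{(4)}$.
\end{enumerate}
\end{lemma}

We postpone the proof to the next section, and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mathcal S$ from Lemma~\ref{lem:pivots}, and colour $Q_N$ by the following rule.
\begin{center}
\textit{A set in band $j$ is blue if it contains a $j$-pivot, and red otherwise.}
\end{center}
Suppose that there is a monochromatic induced copy of $Q_n$, and let $X$ and $\phi$ be as in Lemma~\ref{lem:embedding}.

Assume first that the copy is red. Let $S\subseteq X$ satisfy $|X\setminus S|\geq n/100$, and let $A=\phi(S)$ lie in band $j$. The set $Y=X\setminus S$ is disjoint from $A$, so by part 1 there is $D\in Y^{(4)}$ such that $A\cup D$ contains a $j$-pivot. Now $\phi(S\cup D)\supseteq A\cup D$. Thus $\phi(S\cup D)$ is a red set containing a $j$-pivot, and so it is not in band $j$. Being a superset of $A$, it lies in a higher band. By \eqref{eq:room}, we can take this step $L+1$ times in succession, starting from $S=\emptyset$. We then visit $L+2$ different bands, which is impossible.

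Assume now that the copy is blue. Let $S\subseteq X$ satisfy $|S|\geq n/100$, and let $A=\phi(S)$ lie in band $j$. By part 2 with $Y=S$, there is $D\in S^{(4)}$ such that $A\setminus D$ contains no $j$-pivot. Now $\phi(S\setminus D)\subseteq A\setminus D$. Thus $\phi(S\setminus D)$ is a blue set containing no $j$-pivot, and so it is not in band $j$. Being a subset of $A$, it lies in a lower band. By \eqref{eq:room}, we can take this step $L+1$ times starting from $S=X$, and we reach the same contradiction.

Hence $R(Q_n,Q_n)>N\geq 2.7n$ for all $n$ from some $n_0$ onwards. Taking $k=-2.7n_0$ covers the smaller values of $n$ as well.
\end{proof}

\section{Existence of the pivots}

\begin{proof}[Proof of Lemma~\ref{lem:pivots}]
Put each subset of $[N]$ into $\mathcal S$ independently with probability $p=N^{-5/2}$, and let $m=\lfloor n/400\rfloor$. Fix $j$, $A$ and $Y$ as in the statement, and write $s=11j+4$. Then
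$$s-4\leq|A|\leq s+6\qquad\text{and}\qquad|Y|\geq 4m.$$

Suppose that $Y\cap A=\emptyset$, and fix $P\subseteq A$ of size $s-4$. The sets $P\cup D$ with $D\in Y^{(4)}$ are distinct and have size $s$, and there are at least $\binom{4m}{4}\geq m^4$ of them. Part 1 can fail only if none of them is in $\mathcal S$, which has probability at most
$$(1-p)^{m^4}\leq e^{-pm^4}=e^{-\Omega(N^{3/2})}.$$

Suppose instead that $Y\subseteq A$, and fix pairwise disjoint sets $D_1,\dots,D_m\in Y^{(4)}$. Let $E_i$ be the event that $A\setminus D_i$ contains a $j$-pivot. Since $|A\setminus D_i|\leq s+2$, this set has at most $N^2$ subsets of size $s$, and so $\mathbb P[E_i]\leq N^2p=N^{-1/2}$. For $i\neq i'$, the sets $A\setminus D_i$ and $A\setminus D_{i'}$ have only $|A|-8<s$ elements in common, so they share no subset of size $s$. The events $E_1,\dots,E_m$ therefore depend on pairwise disjoint collections of random choices, and are mutually independent. Part 2 can fail only if all of them occur, which has probability at most
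$$N^{-m/2}=e^{-\Omega(N\log N)}.$$

For large $n$ both bounds are below $5^{-N}$. There are at most $4^N$ pairs $(A,Y)$, and $A$ determines $j$, so with positive probability no pair fails.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A superlinear lower bound}

Where do the numbers $4$ and $11$ come from? Suppose that we use steps of constant size $r$ and bands of constant width $w>2r$, with pivots chosen with probability $N^{-\alpha}$ and placed $r$ levels above the bottom of each band. The first estimate of Section 3 asks for $\alpha<r-1$, and the second for $\alpha>w-2r-1$. The widest band allowed is thus $w=3r-1$, and $r=4$ is the first value for which $w/r>2.7$.

These estimates stop at $3n$. To go further, we widen the bands and place the pivots far \emph{below} the band that they colour. The test then resembles the random monotone formula of Talagrand \cite{T}, which also inspired \cite{GHM}. This gives a short proof of the qualitative form of their theorem.

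\begin{theorem}[Gajdzica--Hodor--Micek \cite{GHM}]\label{thm:super}
For every positive integer $C$, we have $R(Q_n,Q_n)>Cn$ once $n$ is large enough.
\end{theorem}
\begin{proof}
Let $N=Cn$, $r=\lceil\sqrt N\rceil$, $w=2Cr$ and $L=\lfloor N/w\rfloor$, and use bands of width $w$. In place of \eqref{eq:room} we have $n-rL\geq n/2$. The argument of Section 2 makes no use of the sizes of the pivots. It is therefore enough to choose $j$-pivots for each $j$ so that both parts of Lemma~\ref{lem:pivots} hold for $|Y|\geq n/2$, with $Y^{(r)}$ in place of $Y^{(4)}$.

Let $d=\lfloor n/8\rfloor$, and let $\ell=jw$ be the lowest level of band $j$. If $\ell<3d$, make $\emptyset$ the only $j$-pivot. Part 1 is then trivial, and part 2 is vacuous because $|A|<3d+w<n/2$. If $\ell\geq3d$, put $t=\ell-d$ and $M=\binom{\ell+w}{t}$, and make each set of size $t$ a $j$-pivot independently with probability $p=5^{-r}/M$. As before, it suffices to show that a fixed pair $(A,Y)$ fails with probability at most $5^{-N}$.

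Suppose that $Y\cap A=\emptyset$. At least $K=\binom{\ell}{t-r}\binom{|Y|}{r}$ sets consist of $t-r$ elements of $A$ and $r$ elements of $Y$, and part 1 holds if any of them is a $j$-pivot. Since $t-r\geq d$ and $\ell+w\leq 2N$,
$$\frac{M}{\binom{\ell}{t-r}}=\frac{(\ell+w)!}{\ell!}\cdot\frac{(t-r)!}{t!}\cdot\frac{(d+r)!}{(d+w)!}\leq\frac{(2N)^w}{d^{r}\,d^{w-r}}\leq(17C)^{2Cr}.$$
Using $\binom{|Y|}{r}\geq\left(\frac{n}{2r}\right)^r$ and $n/r\to\infty$, we get, for large $n$,
$$pK\geq\left(\frac{n}{10r(17C)^{2C}}\right)^r\geq 2^r\geq 2N.$$
So part 1 fails with probability at most $e^{-2N}<5^{-N}$.

Suppose instead that $Y\subseteq A$. A $j$-pivot contained in $A$ omits fewer than $d+w<n/2$ elements of $A$, so it meets $Y$. If $A$ contains fewer than $r$ such pivots, then some $D\in Y^{(r)}$ meets all of them, and part 2 holds. As $A$ has at most $M$ subsets of size $t$, the probability that it contains at least $r$ such pivots is at most $(Mp)^r=5^{-r^2}\leq5^{-N}$.
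\end{proof}

\section{Limitations and further questions}

Our parameters were chosen to keep the proofs short, and the resulting threshold $n_0$, hence also $|k|$, is very large. We also do not recover the exponent $3/2$ of \cite{GHM}, whose more elaborate colouring gives a far stronger bound than either theorem above.

Finally, our colouring is random, whereas those of \cite{BP} and \cite{GMT} are explicit. Lemma~\ref{lem:pivots} involves only eleven consecutive levels at a time, and it would be interesting to find an explicit family that satisfies it. This would make the proof of Theorem~\ref{thm:main} fully constructive.

\end{document}
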